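\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pa}{\partial}
\newenvironment{pf}{\noindent{\bf Proof.-} }{\hfill$\Box$\medskip}

\begin{document}

\title{Locally finite Jacobi structures on affine bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jacobi brackets that close on the affine functions of an affine bundle
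$A\to M$ of rank $n>0$ are known to correspond to the Lie algebroid structures
on the bundle $A^+$ of affine functionals. We drop the closure hypothesis and
ask only that each hamiltonian of degree at most $k$ act locally finitely, fibre
by fibre, on affine functions. For $k=1$ this produces an anchor
$\rho:A^+\to TM$, and the bracket is automatically affine if $\rho(1)\ne0$ or
$\rank\rho\ge n$ on a dense set. This condition is sharp. Without any condition
on the anchor, the brackets that close on a bundle of functions containing $A^+$
correspond to Lie algebroids with an invariant cone. For $k=2$ we find exactly
two families of brackets, and for $k\ge3$ only the zero bracket. In particular,
we determine for every $k\geq 1$ the Jacobi brackets that close on polynomials
of degree at most $k$.
\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D17, 17B66.

{\it Key words and phrases}: Affine bundles, Jacobi manifolds, Lie algebroids,
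locally finite operators.
\end{quote}

\section{Introduction}

A Lie algebroid can be described as a Poisson bracket on a vector bundle which
closes on linear functions \cite{Co}. Jacobi versions of this fact were obtained
by Iglesias and Marrero \cite{IM} and by Grabowski and Marmo \cite{GM}. The
general one is due to Grabowski, Iglesias, Marrero, Padr\'on and Urba\'nski
\cite{GIMPU}: on an affine bundle $\pi:A\to M$ of rank $n>0$, the Jacobi
brackets that close on affine functions are in one-to-one correspondence with
the Lie algebroid structures on $A^+=\bigcup_{x\in M}\mathrm{Aff}(A_x,\R)$.
There are related results for polydifferential operators \cite{GIMPU2}, for
brackets on sections of affine line bundles \cite{GGU} and for Kirillov brackets
\cite{BGG}. As far as we know, the linearity or affinity of the bracket is a
hypothesis in all the correspondences of this kind.

Our purpose is to find out how much of this hypothesis is needed, and what
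happens in higher degree. Let $\PP_k$ be the space of smooth functions on $A$
which are polynomials of degree at most $k$ along the fibres. We call a Jacobi
structure {\it locally finite in degree $k$} if, for each $a\in\PP_k$ and each
affine function $b$, the functions
\[
b,\quad \{a,b\},\quad \{a,\{a,b\}\},\quad\dots
\]
span a finite-dimensional space on every fibre. They are not assumed to be
polynomials, and the space may depend on $a$ and $b$. For a Poisson structure on
a vector space, this says that the Hamilton equations of $a$ become linear after
adding finitely many observables to the coordinates. Every bracket that closes
on $\PP_k$ is locally finite in degree $k$. We obtain the following results.

\begin{itemize}
\item A structure which is locally finite in degree $1$ has an anchor
$\rho:A^+\to TM$. If $\rho(1)\neq0$ or $\rank\rho\ge n$ on a dense subset of
$M$, then the bracket closes on affine functions, so it comes from a Lie
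algebroid structure on $A^+$ (Theorem \ref{rigid} and Corollary \ref{corH}).
There are counterexamples in all the remaining cases, that is, with $\rho(1)=0$
and $\rho$ of any rank smaller than $n$.

\item Let $V\supset A^+$ be a vector bundle of functions on the fibres of $A$.
The brackets that close on $\Gamma(V)$ correspond to the Lie algebroid
structures on $V$ for which a certain cone in $V^*$ is a Poisson submanifold
(Theorem \ref{cone}). The theorem of \cite{GIMPU} is the case $V=A^+$.

\item A structure which is locally finite in degree $2$ is affine, its anchor
vanishes, and each Lie algebra $A_x^+$ belongs to one of two explicit families.
In degree $k\ge3$ the structure is zero (Theorem \ref{higher}).

\item The brackets that close on $\PP_2$ correspond to the $2$-forms on $A^+$,
and no non-zero bracket closes on $\PP_k$ for $k\ge3$ (Corollary
\ref{closure}).
\end{itemize}

One might hope that local finiteness in degree $1$ always leads to a Lie
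algebroid of finite rank, perhaps larger than $A^+$. We show that this is false.
In degree $1$, when the condition on the anchor fails, we restrict the
non-affine terms of the bracket, and we classify the structures on the line and,
over a dense open set, those of finite type. We do not classify the others.

Locally finite derivations are a standard subject in affine algebraic geometry
(see, for instance, \cite{KZ,CDR}). The special role of degree two is also
classical: for the canonical symplectic bracket, the polynomials of degree at
most two form a maximal subalgebra of the polynomial algebra (see \cite{Go}).
In our problem the unknown is the bracket itself, and it is only assumed to be
smooth.

Section 2 fixes the notation. Section 3 contains the results in degree $1$, and
Section 4 gives examples which show their limits. In Section 5 we solve the
problem in higher degree on a vector space, and in Section 6 we pass to affine
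bundles.

\section{Jacobi manifolds and affine bundles}

A {\it Jacobi structure} \cite{Ki,Li} on a manifold is a pair $(\Lambda,E)$,
formed by a bivector field and a vector field, such that
\[
\ad_f g=\{f,g\}=\Lambda(df,dg)+fE(g)-gE(f)
\]
is a Lie bracket. The hamiltonian vector fields $X_f=\Lambda(df,\cdot)+fE$ span
the characteristic distribution $\mathcal F$, and
\begin{equation}\label{rules}
\{f,gh\}=g\{f,h\}+X_f(g)h,\qquad X_{fg}=fX_g+g\Lambda(df,\cdot),\qquad
X_{\{f,g\}}=[X_f,X_g].
\end{equation}

The Lie algebroid structures $([\cdot,\cdot],\rho)$ on a vector bundle $V\to M$
correspond to the linear Poisson structures on $V^*$ through
\begin{equation}\label{linear}
\{\iota_v,\iota_w\}=\iota_{[v,w]},\qquad \{\iota_v,f\}=\rho(v)(f),\qquad
\{f,g\}=0,
\end{equation}
where $\iota_v$ is the linear function defined by $v\in\Gamma(V)$ and
$f,g\in C^\infty(M)$ \cite{Co}.

Throughout the paper $\pi:A\to M$ is an affine bundle of rank $n>0$. Functions
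on $M$ are identified with basic functions, and $\Gamma(A^+)$ with $\PP_1$.
Every $1$-jet of a function on $A$ is the $1$-jet of an affine function. Hence a
Jacobi structure on $A$ is determined by the brackets of affine functions, and
$\mathcal F$ is spanned by the fields $X_a$, $a\in\PP_1$. The structure is
called {\it affine} if $\{\PP_1,\PP_1\}\subset\PP_1$.

\begin{theorem}\label{old}{\rm\cite{GIMPU}}
Restriction of the bracket to $\PP_1=\Gamma(A^+)$ is a one-to-one correspondence
between affine Jacobi structures on $A$ and Lie algebroid structures on $A^+$.
\end{theorem}

Put $\hat A=(A^+)^*$ and $t=\iota_1$, so that $A=\{t=1\}\subset\hat A$. Let
$\hat A_+=\{t>0\}\cong\R_+\times A$. A function $f$ on $A$ has an extension to
$\hat A_+$ which is homogeneous of degree $0$, still denoted by $f$, and an
extension $\bar f=tf$ of degree $1$. For $a$ affine, $\bar a=\iota_a$. If
$\Delta$ is the Liouville vector field, the {\it Poissonization}
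$\Pi=t^{-1}(\Lambda+\Delta\wedge E)$ gives a bijection between Jacobi structures
on $A$ and Poisson structures on $\hat A_+$ with $[\Delta,\Pi]=-\Pi$ (see
\cite{DLM,GIMPU2}). It satisfies
\begin{equation}\label{poiss}
\Pi(d\bar f,d\bar g)=\overline{\{f,g\}},\qquad \Pi(d\bar f,dg)=X_f(g),\qquad
\Pi(df,dg)=t^{-1}\Lambda(df,dg).
\end{equation}

Finally, we say that a linear operator $T$ is {\it finite on} $h$ if the
elements $T^mh$, $m\ge0$, span a finite-dimensional space. If the powers of a
continuous function on a connected set span a finite-dimensional space, then the
function takes finitely many values, and so it is constant.

\section{Locally finite Jacobi structures and Lie algebroids}

Let $(\Lambda,E)$ be a Jacobi structure on $A$, and let $\LL$ be the Lie
subalgebra of $C^\infty(A)$ generated by $\PP_1$.

\begin{definition}
A function $a\in C^\infty(A)$ is {\rm locally finite} if, for all $b\in\PP_1$
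and $x\in M$, the restrictions to $A_x$ of the functions $\ad_a^mb$, $m\ge0$,
span a finite-dimensional space. The Jacobi structure is said to be
\begin{enumerate}
\item[(a)] {\rm locally finite in degree} $k$ if every $a\in\PP_k$ is locally
finite;
\item[(b)] {\rm of finite type} if $\dim\LL_{|A_x}<\infty$ for every $x\in M$;
\item[(c)] {\rm projectable} if $X_a$ is $\pi$-projectable for every
$a\in\PP_1$.
\end{enumerate}
\end{definition}

An affine structure is of finite type, and a structure of finite type is locally
finite in degree $1$. By the next lemma, the latter is projectable.

\begin{lemma}\label{proj}
If $a$ is locally finite, then $X_a$ is $\pi$-projectable.
\end{lemma}
\begin{pf}
Let $f\in C^\infty(M)$ and $\phi=X_a(f)$. We must show that $\phi$ is basic. For
$\lambda\in\R$, the function $e^{\lambda f}$ is affine and (\ref{rules}) gives
\[
\ad_a^m(e^{\lambda f})=e^{\lambda f}h_m,\qquad h_m=(\ad_a+\lambda\phi)^m1.
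\]
Here $h_m$ is a polynomial in $\lambda$ with leading term $\lambda^m\phi^m$.
Suppose that $\phi$ is not constant on a fibre $A_x$, and choose points
$z_0,z_1,\dots$ of $A_x$ at which it takes distinct values. For each $N$, the
determinant $\det(h_m(z_i))_{0\le m,i\le N}$ is a polynomial in $\lambda$ whose
leading coefficient is a non-zero Vandermonde determinant. Choose $\lambda$
outside the countable set of roots of these polynomials. Then the functions
$\ad_a^m(e^{\lambda f})$ are linearly independent on $A_x$, a contradiction.
\end{pf}

\begin{lemma}\label{anchor}
Let $(\Lambda,E)$ be projectable. Then $\Lambda(df,dg)=0$ for all
$f,g\in C^\infty(M)$, and $\rho(a)=\pi_*X_a$ defines a vector bundle map
$\rho:A^+\to TM$. Moreover, $X_h$ is projectable for every $h\in\LL$.
\end{lemma}
\begin{pf}
By (\ref{rules}), $a\Lambda(df,dg)=X_{fa}(g)-fX_a(g)$ is basic for every
$a\in\PP_1$. Taking $a=1$, and then $a$ non-constant on a given fibre, we get
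$\Lambda(df,dg)=0$. The same formula now shows that $\rho$ is
$C^\infty(M)$-linear. The last assertion holds because projectable vector fields
form a Lie algebra.
\end{pf}

We call $\rho$ the {\it anchor} of the structure. Note that $\rho(1)=\pi_*E$,
and that the image of $\rho_x$ is $T\pi(\mathcal F_z)$ for any $z\in A_x$. If
$\rho_x=0$, all hamiltonian vector fields are tangent to $A_x$, and the bracket
restricts to $A_x$.

\begin{theorem}\label{rigid}
Let $(\Lambda,E)$ be projectable, for instance locally finite in degree $1$. Let
$x\in M$, $K=\ker\rho_x\subset A_x^+$ and $h\in\LL$.
\begin{enumerate}
\item[(i)] If $1\notin K$, then $h$ is affine on $A_x$.
\item[(ii)] If $1\in K$ and $1,y^1,\dots,y^d$ is a basis of $K$, then
$h_{|A_x}$ is the sum of an affine function and a smooth function of
$y^1,\dots,y^d$.
\end{enumerate}
In particular, $h$ is affine on $A_x$ if $\rho_x(1)\ne0$ or $\rank\rho_x\ge n$.
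\end{theorem}
\begin{pf}
Denote by $U$ the half-space $\{t>0\}$ of $\hat A_x$. For $f\in C^\infty(M)$,
consider the vector field $W_f=\Pi(\cdot,df)$ on $\hat A_+$. By (\ref{poiss})
and Lemma \ref{anchor}, it annihilates basic functions, and
$W_f(\iota_a)=\rho(a)(f)$ for $a\in\PP_1$. Thus, on $U$, it is the constant
vector field $\rho_x^*(d_xf)\in\hat A_x$. As $f$ varies, these vectors fill the
annihilator $K^\circ$ of $K$.

On the other hand, $W_f(\bar h)=X_h(f)$ is basic by Lemma \ref{anchor}. So the
derivative of $\bar h_{|U}$ along each $\eta\in K^\circ$ is a constant. This
constant depends linearly on $\eta$, and we can write it as $\ell(\eta)$ for a
linear function $\ell$ on $\hat A_x$. The restriction map
$r:\hat A_x\to K^*$ has kernel $K^\circ$, and its fibres meet $U$ in convex
sets. Therefore
\[
\bar h_{|U}=\ell+F\circ r,
\]
where $F$ is smooth on the open cone $r(U)$ and positively homogeneous of
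degree $1$.

If $1\in K$, we obtain (ii) by putting $t=1$. If $1\notin K$, there is
$\eta\in K^\circ$ with $t(\eta)>0$, and hence $r(U)$ is the whole of $K^*$. Then
$F$ is differentiable at the origin, and
$F(\xi)=\lim_{\lambda\to0^+}F(\lambda\xi)/\lambda=d_0F(\xi)$ is linear. This
proves (i). Finally, if $1\in K$ and $\rank\rho_x\geq n$, then $d=0$.
\end{pf}

Consider the following condition on an arbitrary Jacobi structure on $A$.
\begin{quote}
(H) For every $x$ in a dense subset of $M$ there is $z\in A_x$ such that
$T\pi(E_z)\ne0$ or $\dim T\pi(\mathcal F_z)\ge n$.
\end{quote}

\begin{corollary}\label{corH}
For a Jacobi structure satisfying {\rm (H)}, the following are equivalent:
\begin{enumerate}
\item[(a)] it is affine;
\item[(b)] it is of finite type;
\item[(c)] it is locally finite in degree $1$;
\item[(d)] it is projectable.
\end{enumerate}
These structures are in one-to-one correspondence with the Lie algebroid
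structures on $A^+$ such that $\rho_x(1)\ne0$ or $\rank\rho_x\ge n$ for all $x$
in a dense subset of $M$.
\end{corollary}
\begin{pf}
Only $(d)\Rightarrow(a)$ remains to be proved. By Theorem \ref{rigid}, the
second vertical derivatives of a bracket of affine functions vanish over a dense
subset of $M$, and so everywhere. The last assertion follows from Theorem
\ref{old}, since the Leibniz rule in (\ref{rules}) shows that $\rho$ is the
anchor of the Lie algebroid.
\end{pf}

We now remove condition (H), at the price of enlarging $A^+$.

\begin{definition}
An {\rm extension} of $A^+$ is a vector bundle $V\to M$ containing $A^+$ as a
subbundle, together with a smooth map $\Phi:A\to V^*$ over $M$ such that
$\Phi(z)_{|A^+}=z$ for all $z\in A$ and $\Phi(A_x)$ spans $V_x^*$ for all
$x\in M$. Its {\rm cone} is $C=\{\lambda\Phi(z):\lambda>0,\ z\in A\}$.
\end{definition}

Through $v\mapsto\iota_v\circ\Phi$ we regard $\Gamma(V)$ as a module of
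functions on $A$ containing $\PP_1$. The map
$\hat\Phi(\lambda z)=\lambda\Phi(z)$ is a section of $V^*\to\hat A$ over
$\hat A_+$. Hence it is an embedding with image $C$, and
$\iota_v\circ\hat\Phi=\bar v$.

\begin{theorem}\label{cone}
\begin{enumerate}
\item[(i)] Let $V$ be an extension of $A^+$. Restriction of the bracket is a
one-to-one correspondence between the Jacobi structures on $A$ that close on
$\Gamma(V)$ and the Lie algebroid structures on $V$ for which $C$ is a Poisson
submanifold of $V^*$.
\item[(ii)] For every Jacobi structure of finite type there is a dense open set
$M_0\subset M$ such that, over each component of $M_0$, the spaces
$V_x=\LL_{|A_x}$ form an extension of $A^+$ and the bracket closes on
$\Gamma(V)$.
\end{enumerate}
\end{theorem}
\begin{pf}
(i) Suppose that the bracket closes on $\Gamma(V)$. Then every $v\in\Gamma(V)$
is locally finite, so $\rho(v)=\pi_*X_v$ is defined by Lemma \ref{proj}. By
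(\ref{rules}) and Lemma \ref{anchor}, $\rho$ is $C^\infty(M)$-linear and
$\{v,fw\}=f\{v,w\}+\rho(v)(f)w$. Thus $V$ is a Lie algebroid. Comparing
(\ref{linear}) with (\ref{poiss}), we see that $\hat\Phi$ preserves the Poisson
brackets of linear and basic functions. The differentials of these functions
span the cotangent spaces of $V^*$. So $\hat\Phi$ is a Poisson map, and $C$ is a
Poisson submanifold.

Conversely, suppose that $C$ is a Poisson submanifold for a Lie algebroid
structure on $V$. Since $\hat\Phi$ commutes with positive homotheties, the
Poisson structure $\Pi$ induced on $\hat A_+$ satisfies $[\Delta,\Pi]=-\Pi$. It
is therefore the Poissonization of a Jacobi structure, and $\{v,w\}=[v,w]$ for
$v,w\in\Gamma(V)$ by (\ref{poiss}). This Jacobi structure is unique, because
$\PP_1\subset\Gamma(V)$.

(ii) If $h_1,\dots,h_d\in\LL$ are linearly independent on $A_x$, there are local
sections $z_1,\dots,z_d$ of $A$ with $\det(h_i\circ z_j)\ne0$ near $x$. Hence
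$\dim V_x$ is lower semicontinuous. By Baire's theorem, every non-empty open set
contains a non-empty open set on which $\dim V_x$ is bounded, and there it
attains its maximum on an open set. So the open set $M_0$ on which it is locally
constant is dense.

Over $M_0$, elements of $\LL$ provide local frames of $V$. Evaluation on the
sections $z_j$ shows that a smooth function whose restriction to each fibre lies
in $V_x$ has smooth coefficients in such a frame. Thus $V$ is an extension of
$A^+$, with $\Phi$ the evaluation map. For $v,w\in\LL$ and basic $f,g$, Lemma
\ref{anchor} gives
\[
\{fv,gw\}=fg\{v,w\}+fX_v(g)w-gX_w(f)v,
\]
where $X_v(g)$ and $X_w(f)$ are basic. So the bracket closes on $\Gamma(V)$.
\end{pf}

\begin{remark}{\rm
If $V=A^+$, the cone is open and imposes no condition, so we recover Theorem
\ref{old}. The passage from a Poisson cone to a Jacobi structure is the
construction of \cite{DLM} which is also used in \cite{GIMPU}. What Theorem
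\ref{cone} adds is that every bracket closing on an extension arises in this
way.}
\end{remark}

\section{Examples}

${\bf 1.-}$ {\em Sharpness of condition {\rm (H)}.} Let $0\le r<n$, let
$M=\R^m$ with $m\ge r$, and let $A=M\times\R^n$, with fibre coordinates which
include $p_1,\dots,p_r,y$. In the corresponding linear coordinates on $\hat A$,
the tensor
\[
\Pi=\sum_{i=1}^r\frac{\pa}{\pa\bar p_i}\wedge\frac{\pa}{\pa x^i}
+\sqrt{t^2+\bar y^2}\;\frac{\pa}{\pa t}\wedge\frac{\pa}{\pa\bar y}
\]
is a product of Poisson structures on $\hat A_+$, and $[\Delta,\Pi]=-\Pi$. For
the associated Jacobi bracket, $e=\sqrt{1+y^2}$ satisfies
\[
\{1,y\}=e,\qquad\{1,e\}=y,\qquad\{y,e\}=-1.
\]
The bracket closes on $\PP_1+C^\infty(M)e$, so it is of finite type, but it is
not affine. Its anchor has rank $r$, and $\rho(1)=0$.

${\bf 2.-}$ {\em Jumps of rank.} On $A=\R\times\R^3\to\R$, the Poisson structure
$F(x,y^3)\,\pa_{y^1}\wedge\pa_{y^2}$ closes on $\PP_1+C^\infty(\R)F$, for any
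smooth function $F$. So structures of finite type can depend on arbitrary
functions. For $F=x(y^3)^2$, the dimension of $\LL_{|A_x}$ drops at $x=0$. Hence
one cannot take $M_0=M$ in Theorem \ref{cone}.

${\bf 3.-}$ {\em A locally finite structure which is not of finite type.} We use
a classical plane of nilpotent matrices (cf.\ \cite{MOR}), namely
\[
\alpha N_1+\beta N_2=
\begin{pmatrix}0&\alpha&0\\ \beta&0&\alpha\\ 0&-\beta&0\end{pmatrix},
\qquad [N_1,N_2]=\operatorname{diag}(1,-2,1).
\]
On $\R^9$, with coordinates $q,p\in\R^3$ and $r_1,r_2,c\in\R$, consider the
Poisson structure $\Lambda=c\sum_i\pa_{p_i}\wedge\pa_{q_i}$. Put
$s_j=r_j+p^TN_jq$, and give $\R^9$ the affine structure in which
$(q,p,s_1,s_2,c)$ are affine coordinates. Here $M$ is a point.

If $a$ is affine, then $X_a$ annihilates $r_1,r_2,c$, and
\[
X_a(q)=c(Nq+\xi),\qquad X_a(p)=c(-N^Tp+\zeta),
\]
with $N=\alpha N_1+\beta N_2$ and $\xi,\zeta$ constant. As $N^3=0$, the
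derivation $\ad_a=X_a$ is locally nilpotent on polynomials. So the structure is
locally finite in degree $1$. However, $h=\{s_2,s_1\}=c\,p^T[N_1,N_2]q$
satisfies $\ad_h^mq_1=c^{2m}q_1$. Thus $\dim\LL=\infty$, and the bracket closes
on no extension of $A^+$.

${\bf 4.-}$ {\em Bundles of rank one.} Let $n=1$ and let the structure be
locally finite in degree $1$. Over the points where $\rho_x\ne0$ it is affine,
by Theorem \ref{rigid}. Over the other points it restricts to the fibre, where
it has the form $\{f,g\}=e(fg'-gf')$. The next result lists the possibilities.

\begin{proposition}
The bracket $\{f,g\}=e(fg'-gf')$ on $\R$ is locally finite in degree $1$ if and
only if $e$ is affine or $e=\pm\sqrt q$, with $q$ an everywhere positive
polynomial of degree $2$.
\end{proposition}
\begin{pf}
In both cases the bracket closes on the span of $1,y,e$. Conversely, assume
local finiteness and let $I$ be a component of $\{e\ne0\}$. As $\ad_1=e\,d/dy$
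is finite on $y$, the function $y$ solves a linear differential equation with
constant coefficients in the variable $\int dy/e$. Hence $e$ is analytic on $I$.

Let $y_0\in I$, $u=y-y_0$ and $\delta=ue\,d/dy$. Since
$\ad_uh=u\,\delta(h/u)$, the operator $\delta$ is finite on $1/u$. In a suitable
analytic coordinate $w$ centred at $y_0$ we have $\delta=e(y_0)\,w\,d/dw$, and
so $1/u$ is a Laurent polynomial in $w$. Thus $y$ and $e=\delta(y)/u$ are
rational functions of $w$. Let $\Sigma$ be the compact Riemann surface with
function field $\C(y,e)$, which does not depend on $y_0$. The inclusion
$\C(y,e)\subset\C(w)$ defines a surjective map $\mathbb{CP}^1\to\Sigma$ which
pulls $\theta=dy/(ue)$ back to $dw/(e(y_0)w)$. Therefore $\theta$ has no zeros
and at most two poles.

For generic $y_0$, the form $\theta$ has a pole with residue $1/e$ at each point
over $y_0$. So $y$ has degree at most $2$ on $\Sigma$. If the degree is $2$, the
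residue theorem shows that $e$ takes opposite values at the two points. In
either case $q=e^2$ is a rational function of $y$. Since $\theta$ has no zeros,
$e$ has no poles where $y$ is finite, and at most simple poles where $y=\infty$.
Hence $q$ is a polynomial of degree at most $2$.

If $I=\R$, we are done. Otherwise the smooth function $e$ vanishes at an
endpoint of $I$, so $q$ has a double root there. Then $I$ is a half-line on
which $e$ is affine with non-zero slope. The same applies to the adjacent
component, and the two slopes agree.
\end{pf}

\section{Polynomial hamiltonians on a vector space}

In this section $M$ is a point and $A=\R^n$, with Liouville vector field
$\Delta$. For a constant bivector $P$, a constant vector field $Z$ and
$\varepsilon\in\{1,2\}$, put
\[
J_\varepsilon(P,Z)=(P-\Delta\wedge Z,\ \varepsilon Z).
\]
The corresponding bracket is
\begin{equation}\label{model}
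\{f,g\}=P(df,dg)+(\varepsilon f-\Delta f)Z(g)-(\varepsilon g-\Delta g)Z(f).
\end{equation}
Define a skew form $\omega$ on $A^+$ by $\omega(a,b)=P(da,db)$ and
$\omega(1,b)=Z(b)$ for linear $a,b$. Every skew form arises in this way, and on
affine functions (\ref{model}) becomes
\begin{equation}\label{modelaff}
\{a,b\}=\omega(a,b)\,1+(\varepsilon-1)\bigl(\omega(1,b)\,a-\omega(1,a)\,b\bigr).
\end{equation}

The pair $J_2(P,Z)$ is always a Jacobi structure, since $f\mapsto t^2f(y/t)$
carries its bracket to the constant Poisson bracket $P+\pa_t\wedge Z$ on
$\R_+\times\R^n$. By (\ref{modelaff}), the Jacobi identity for $J_1(P,Z)$ holds
on affine functions if and only if $P\wedge Z=0$. By Theorem \ref{old}, it then
holds on all functions.

\begin{theorem}\label{quad}
A Jacobi structure on $\R^n$ is locally finite in degree $2$ if and only if it
is $J_2(P,Z)$, or $J_1(P,Z)$ with $P\wedge Z=0$.
\end{theorem}

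For the proof we study the bracket along hyperplanes. In the next two lemmas
$(\Lambda,E)$ is locally finite in degree $2$, $u$ is a non-constant affine
function, and
\[
H=\{u=0\},\qquad Y=\Lambda(du,\cdot)_{|H},\qquad\kappa=-E(u)_{|H}.
\]
The vector field $Y$ is tangent to $H$, because $Y(u)=0$. For any smooth $h$ and
affine $v$, we have
\begin{equation}\label{onH}
\{uv,h\}_{|H}=v\,(Y+\kappa)(h_{|H}).
\end{equation}

\begin{lemma}\label{three}
Let $v$ and $b$ be affine functions.
\begin{enumerate}
\item[(i)] The operator $v(Y+\kappa)$ is finite on $b_{|H}$.
\item[(ii)] The sequence $h_0=b_{|H}$, $h_{m+1}=2Y(h_m)+(2-m)\kappa h_m$ is
eventually zero.
\item[(iii)] If $du\wedge dv\ne0$, then $\Lambda(du,dv)$ is constant on
$\{u=v=0\}$.
\end{enumerate}
\end{lemma}
\begin{pf}
Assertion (i) follows from (\ref{onH}). Next,
\[
\{u^2,u^mh\}=u^{m+1}\bigl(2\Lambda(du,dh)+(m-2)hE(u)+uE(h)\bigr).
\]
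Thus $\ad_{u^2}^mb=u^m\tilde h_m$, where $\tilde h_m$ is a smooth extension of
$h_m$. Take a non-trivial linear relation among these functions, and let $m$ be
the least index that occurs in it. Dividing by $u^m$ and restricting to $H$, we
get $h_m=0$. This proves (ii). Finally,
\[
\{uv,uh\}=u\Bigl(-h\Lambda(du,dv)+v\Lambda(du,dh)
+u\bigl(\Lambda(dv,dh)+vE(h)-hE(v)\bigr)\Bigr).
\]
So $\ad_{uv}^mu$ is the product of $u$ and a smooth function which equals
$(-\Lambda(du,dv))^m$ on $\{u=v=0\}$. These powers span a finite-dimensional
space, and (iii) follows.
\end{pf}

\begin{lemma}\label{curve}
Let $z\in H$ with $Y_z\ne0$. On a small integral arc $\gamma$ of $Y$ through
$z$, the function $\kappa$ is constant, and there is $\varepsilon\in\{1,2\}$
such that $\varepsilon\,Y^2(b)=-\kappa\,Y(b)$ for every affine function $b$.
\end{lemma}
\begin{pf}
On $\gamma$, choose a function $\tau>0$ with $Y(\tau)=\kappa\tau/2$, and a
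coordinate $s$ with $Y(s)=\tau$. Then $Y=\tau\,d/ds$ and $\kappa=2\,d\tau/ds$.
With $h_m$ as in Lemma \ref{three}(ii), the functions $g_m=\tau^{2-m}h_m$
satisfy $g_{m+1}=2\,dg_m/ds$. Hence
\[
W=\{\tau^2b_{|\gamma}:b\in\PP_1\}
\]
is a space of polynomials in $s$. It contains $Q=\tau^2$, and $\dim W\ge2$.
Moreover, $\tau^2v(Y+\kappa)h=vY(\tau^2h)$. So Lemma \ref{three}(i) says that,
for every $S\in W$, the operator
\[
\delta_S=\frac{S}{\sqrt Q}\,\frac d{ds}
\]
is finite on every element of $W$.

A linear relation among the algebraic functions $\delta_S^mR$, $R\in W$,
persists under analytic continuation. Consequently they cannot have infinitely
many different orders at a point of $\C\cup\{\infty\}$. Note that, if
$S/\sqrt Q$ has leading exponent $\sigma$ at such a point, then $\delta_S$
changes every non-zero leading exponent by exactly $\sigma-1$.

At infinity, with $R$ non-constant, this gives $\deg S\le1+\frac12\deg Q$ for
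all $S\in W$. Taking $S=Q$, we see that $Q$, and then every element of $W$, has
degree at most $2$. If $Q$ has a simple root $s_0\in\C$ and $S(s_0)\ne0$, then
$\delta_S^mQ$ has order $1-3m/2$ at $s_0$, which is impossible. So the elements
of $W$ vanish at the simple roots of $Q$. If $\deg Q=1$, or if $Q$ has two
distinct roots, this and the degree bound give $W=\R Q$, contrary to
$\dim W\ge2$. Therefore $\tau=\sqrt Q$ is affine in $s$, and $\kappa$ is
constant.

If $\kappa=0$, then $\tau$ is constant and the elements of $W$ have degree at
most $1$. So $Y^2(b)=0$, as required. If $\kappa\ne0$, we use $\tau$ as a
coordinate. Then $\tau^2\in W\subset\langle1,\tau,\tau^2\rangle$. The space $W$
contains no element $S=\alpha+\beta\tau$ with $\alpha\beta\ne0$, since
$\delta_S^mS$ would have order $1-2m$ at $\tau=0$ for all $m\ge1$. Hence $W$ is
$\langle\tau^2,\tau\rangle$ or $\langle\tau^2,1\rangle$. This means that the
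affine functions restrict to $\langle1,\tau^{-j}\rangle$, with $j=1$ or $j=2$.
As $Y(\tau^{-j})=-\frac12j\kappa\,\tau^{-j}$, the lemma holds with
$\varepsilon=2/j$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{quad}.-}
If $a\in\PP_2$, then $2a-\Delta a$ is affine. So (\ref{model}) shows that
$J_2(P,Z)$ closes on $\PP_2$. For $J_1(P,Z)$, it shows that $\ad_a$ preserves
the finite-dimensional space $\PP_1+\R a$. Thus both structures are locally
finite in degree $2$. We prove the converse in three steps.

{\em Step 1: $\Lambda=P-\Delta\wedge Z$, with $P$ and $Z$ constant.} For $n=1$
we have $\Lambda=0$. For $n=2$, write $\Lambda=c\,\pa_1\wedge\pa_2$. The claim
is that $c$ is affine. Let $c(z)\ne0$, and let $H$ be a line through $z$, with
affine coordinate $y$. Then $Y=e\,d/dy$, where $e$ is a non-zero constant
multiple of $c_{|H}$. Lemma \ref{curve} with $b=y$ shows that $e'$ is constant
near $z$. So the Hessian of $c$ vanishes on $\{c\ne0\}$. It also vanishes on the
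interior of $\{c=0\}$, and hence everywhere.

Let $n\ge3$. By Lemma \ref{three}(iii), $(\pa_\eta\Lambda)(\alpha,\beta)=0$
whenever the covectors $\alpha,\beta$ annihilate the vector $\eta$. Let $i,j,l$
be distinct; there is no summation in what follows. With $\eta=\pa_l$ we get
$\pa_l\Lambda^{ij}=0$. With $\eta=\pa_i+\pa_l$, $\alpha=dy^i-dy^l$ and
$\beta=dy^j$ we get $\pa_i\Lambda^{ij}=\pa_l\Lambda^{lj}$. Hence
$Z^j=-\pa_i\Lambda^{ij}$ does not depend on $i\ne j$. Furthermore,
\[
\pa_lZ^j=-\pa_i\pa_l\Lambda^{ij}=0,\qquad
\pa_jZ^j=-\pa_i\pa_j\Lambda^{ij}=-\pa_iZ^i.
\]
The second equation, applied to the three pairs of indices among $i,j,l$, gives
$\pa_jZ^j=0$. So $Z$ is constant, and all the derivatives of
$\Lambda^{ij}+y^iZ^j-y^jZ^i$ vanish.

{\em Step 2: the case $\Lambda\not\equiv0$.} On $H$ we have
\begin{equation}\label{Y}
Y=P(du,\cdot)+u(0)Z+Z(u)\Delta,
\end{equation}
and so $Y^2(b)=Z(u)Y(b)$ for affine $b$. Comparing with Lemma \ref{curve}, we
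find that $E_z(u)$ is $Z(u)$ or $2Z(u)$ whenever $u(z)=0$ and
$\Lambda_z(du,\cdot)\ne0$. Since $\Lambda$ is polynomial, the pairs $(z,\alpha)$
with $\Lambda_z(\alpha,\cdot)\ne0$ are dense. Thus
\[
\alpha(E_z-Z)\,\alpha(E_z-2Z)=0
\]
for all points $z$ and covectors $\alpha$. It follows that $E_z\in\{Z,2Z\}$ for
each $z$. By continuity, $E=Z$ or $E=2Z$.

{\em Step 3: the case $\Lambda\equiv0$.} Let $n\ge2$ and take $v$ affine and
non-constant on $H$. Now $Y=0$, and Lemma \ref{three}(i) with $b=1$ shows that
$v\kappa$ is constant on $H$. As $v$ has a zero on $H$, we get $\kappa=0$. Since
$u$ is arbitrary, $E=0$.

Let $n=1$, $E=e\,d/dy$ and $u=y-y_0$. Then $\ad_{u^2}h=e(u^2h'-2uh)$, and
\[
\ad_{u^2}^2\,1=u^2g,\qquad \ad_{u^2}^3\,1=eu^4g',\qquad
\mbox{where } g=2e(e-ue').
\]
We have $g'(y_0)=2e(y_0)e'(y_0)$. If this is not zero, $\ad_{u^2}^31$ has order
exactly $4$ at $y_0$, and each further application of $\ad_{u^2}$ raises the
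order by exactly $1$. This contradicts local finiteness. So $ee'\equiv0$, $E$ is
constant, and the structure is $J_2(0,E/2)$.
\hfill$\Box$

\begin{proposition}\label{cubic}
A Jacobi structure on $\R^n$ which is locally finite in degree $3$ is zero.
\end{proposition}
\begin{pf}
Let $\mathfrak m$ be the ideal of functions vanishing at a point $z$. If
$\Lambda_z\ne0$, choose affine $u,v\in\mathfrak m$ with $\Lambda_z(dv,du)=1$,
and put $a=u^2v$. For $j\geq1$ we have
$\ad_a\mathfrak m^j\subset\mathfrak m^{j+1}$ and $\ad_au^j\equiv ju^{j+1}$
modulo $\mathfrak m^{j+2}$. So $\ad_a^mu$ has order exactly $m+1$ at $z$, and
$a$ is not locally finite. Hence $\Lambda\equiv0$.

If $E_z\ne0$, choose an affine $u\in\mathfrak m$ with $E_z(u)=1$, and put
$a=u^3$. Then $\ad_a\mathfrak m^j\subset\mathfrak m^{j+2}$ and
$\ad_au^j=(j-3)u^{j+2}E(u)$. So $\ad_a^m1$ has order exactly $2m$ at $z$, which
is again a contradiction.
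\end{pf}

\section{Local finiteness in higher degree on an affine bundle}

We return to an arbitrary affine bundle $A\to M$ of rank $n>0$.

\begin{theorem}\label{higher}
\begin{enumerate}
\item[(i)] A Jacobi structure on $A$ is locally finite in degree $2$ if and only
if it is affine, its anchor is zero, and each Lie algebra $A_x^+$ is of one of
the following types:
\begin{enumerate}
\item[{\rm (I)}] $[A_x^+,A_x^+]\subset\R1$;
\item[{\rm (II)}] $[a,b]=\omega(a,b)1+\omega(1,b)a-\omega(1,a)b$ for a skew form
$\omega$ on $A_x^+$.
\end{enumerate}
Thus these structures are in one-to-one correspondence with the Lie algebroid
structures on $A^+$ with zero anchor and fibres of type {\rm (I)} or {\rm (II)}.
\item[(ii)] For $k\ge3$, only the zero structure is locally finite in
degree $k$.
\end{enumerate}
\end{theorem}
\begin{pf}
Suppose that the structure is locally finite in degree $2$. By Lemmas \ref{proj}
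and \ref{anchor}, it has an anchor $\rho$, and for $u\in\PP_1$ and
$f\in C^\infty(M)$ the function
\[
X_{u^2}(f)=2u\,\rho(u)(f)-u^2\rho(1)(f)
\]
is basic. If $u$ is not constant on $A_x$, this forces $\rho_x(u)=\rho_x(1)=0$.
Hence $\rho=0$, and the bracket restricts to each fibre.

Every polynomial of degree at most $k$ on a fibre extends to an element of
$\PP_k$. So a structure with zero anchor is locally finite in degree $k$ if and
only if its restrictions to the fibres are. By (\ref{modelaff}), the structures
$J_1(P,Z)$ with $P\wedge Z=0$ are precisely the affine structures of type (I),
and the structures $J_2(P,Z)$ are those of type (II). Now (i) follows from
Theorems \ref{quad} and \ref{old}, and (ii) follows from Proposition
\ref{cubic}.
\end{pf}

\begin{corollary}\label{closure}
Let $k\ge2$. For a Jacobi structure on $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] the bracket closes on $\PP_k$;
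\item[(b)] the Lie algebra generated by $\PP_k$ has finite-dimensional
restriction to every fibre;
\item[(c)] either $k\ge3$ and the structure is zero, or $k=2$ and there is
$\omega\in\Gamma(\wedge^2\hat A)$ such that
\[
\{a,b\}=\omega(a,b)+\omega(1,b)a-\omega(1,a)b\qquad\mbox{for all }a,b\in\PP_1.
\]
\end{enumerate}
For $k=2$ the section $\omega$ is unique, and every section of $\wedge^2\hat A$
occurs.
\end{corollary}
\begin{pf}
Every $\omega\in\Gamma(\wedge^2\hat A)$ defines a smooth family of structures
$J_2(P,Z)$ on the fibres, and these close on quadratic polynomials. This proves
$(c)\Rightarrow(a)$ and the existence statement. The implication
$(a)\Rightarrow(b)$ is clear.

Assume (b). The structure is locally finite in degree $k$, so by Theorem
\ref{higher} we only have to consider $k=2$ and a fibre carrying $J_1(P,Z)$. If
$Z=0$ or $n=1$, this structure is also of type (II). Otherwise, choose an affine
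$u$ with $Z(u)=1$ and an affine $v$ which is not constant on $H=\{u=0\}$. By
(\ref{Y}), after adding a constant to $v$ we have $Y(v)=v$ on $H$. Since
$\kappa=-1$, formula (\ref{onH}) gives $\ad_{uv}^m(v^2)=m!\,v^{m+2}$ on $H$,
which contradicts (b).

Hence all the fibres are of type (II). The relation $\{1,b\}=2\omega(1,b)$ and
the formula in (c) express $\omega$ linearly in terms of the bracket. So
$\omega$ is unique and smooth.
\end{pf}

\begin{remark}{\rm
The structures of Corollary \ref{closure} include two classical examples. If
$\omega(1,\cdot)=0$, each fibre carries a constant Poisson structure. If
$\omega$ is non-degenerate, each fibre is a contact manifold on which the
polynomials of degree at most two form the Lie algebra
$\mathfrak{sp}(n+1,\R)$. For $n\geq2$, the structures $J_1(P,Z)$ with $Z\ne0$
show that local finiteness in degree $2$ is strictly weaker than closure on
$\PP_2$.}
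\end{remark}

\begin{thebibliography}{99}

\bibitem{BGG} A.J. Bruce, K. Grabowska, J. Grabowski: Remarks on contact and
Jacobi geometry, {\it SIGMA} {\bf 13} (2017), 059.

\bibitem{CDR} M. Chitayat, D. Daigle, A. Regeta: Locally finite sets of
derivations, arXiv:2606.08677.

\bibitem{Co} T.J. Courant: Dirac manifolds, {\it Trans. Amer. Math. Soc.}
{\bf 319} (1990), 631--661.

\bibitem{DLM} P. Dazord, A. Lichnerowicz, Ch.-M. Marle: Structure locale des
vari\'et\'es de Jacobi, {\it J. Math. Pures Appl.} {\bf 70} (1991), 101--152.

\bibitem{Go} M.J. Gotay: On the Groenewold--Van Hove problem for $\R^{2n}$,
{\it J. Math. Phys.} {\bf 40} (1999), 2107--2116.

\bibitem{GGU} K. Grabowska, J. Grabowski, P. Urba\'nski: AV-differential
geometry: Poisson and Jacobi structures, {\it J. Geom. Phys.} {\bf 52} (2004),
398--446.

\bibitem{GIMPU} J. Grabowski, D. Iglesias, J.C. Marrero, E. Padr\'on,
P. Urba\'nski: Jacobi structures on affine bundles, arXiv:math/0212052.

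\bibitem{GIMPU2} J. Grabowski, D. Iglesias, J.C. Marrero, E. Padr\'on,
P. Urba\'nski: Poisson--Jacobi reduction of homogeneous tensors,
{\it J. Phys. A} {\bf 37} (2004), 5383--5399.

\bibitem{GM} J. Grabowski, G. Marmo: The graded Jacobi algebras and
(co)homology, {\it J. Phys. A} {\bf 36} (2003), 161--181.

\bibitem{IM} D. Iglesias, J.C. Marrero: Some linear Jacobi structures on vector
bundles, {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 331} (2000), 125--130.

\bibitem{Ki} A.A. Kirillov: Local Lie algebras, {\it Russian Math. Surveys}
{\bf 31} (1976), no.~4, 55--75.

\bibitem{KZ} H. Kraft, M. Zaidenberg: Algebraically generated groups and their
Lie algebras, arXiv:2203.11356.

\bibitem{Li} A. Lichnerowicz: Les vari\'et\'es de Jacobi et leurs alg\`ebres de
Lie associ\'ees, {\it J. Math. Pures Appl.} {\bf 57} (1978), 453--488.

\bibitem{MOR} B. Mathes, M. Omladi\v c, H. Radjavi: Linear spaces of nilpotent
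matrices, {\it Linear Algebra Appl.} {\bf 149} (1991), 215--225.

\end{thebibliography}

\end{document}
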